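\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\G}{\mathcal{G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\title[A short proof of the improved Beckner's inequality]
{A short proof of the improved Beckner's inequality for axially symmetric
functions on $\mathbb{S}^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gui, Hu and Xie on axially symmetric
solutions of a $Q$-curvature type equation on $\s^6$ and $\s^8$, and of the
resulting improvement of Beckner's inequality. The derivative of a nonconstant
solution is a sign-changing eigenfunction of a positive kernel bounded by
$\frac n{n-1}$. This alone forces the parameter $\alpha$ below
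$\frac{n}{2(n-1)}$, in every dimension.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $n\ge2$, let $dw$ be the uniform probability measure on $\s^n$, and let
$\alpha>0$. This note is about the equation
\begin{equation}\label{mfe}
 \alpha P_nu+(n-1)!\left(1-\frac{e^{nu}}{\int_{\s^n}e^{nu}dw}\right)=0
 \quad\text{on }\s^n.
\end{equation}
The Paneitz operator $P_n$ annihilates constants and multiplies spherical
harmonics of degree $k\ge1$ by $\lambda_k=\Gamma(n+k)/\Gamma(k)$. Solutions of
\eqref{mfe} are the critical points in $H^{\frac n2}(\s^n)$ of
\[
 J_\alpha(u)=\frac\alpha2\int_{\s^n}uP_nu\,dw+(n-1)!\int_{\s^n}u\,dw
 -\frac{(n-1)!}{n}\ln\int_{\s^n}e^{nu}dw.
\]
Beckner's inequality \cite{Beckner} states that $J_1\ge0$. Chang and Yang
\cite[Lemma 4.6]{CY} proved the Aubin-type bound
\begin{equation}\label{aubin}
 \inf_{\mathfrak L}J_\alpha>-\infty\quad\text{for }\alpha>\tfrac12,\qquad
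 \mathfrak L=\Big\{u\in H^{\frac n2}(\s^n):\int_{\s^n}e^{nu}\xi\,dw=0\Big\}.
\end{equation}
To show that this infimum is zero, one is led to ask for which $\alpha<1$ all
solutions of \eqref{mfe} are constant. See \cite{GW,GL,GM} for $n=2$, and
\cite{WX} for $\alpha$ near $1$.

We call $u$ axially symmetric if it depends only on $x=\xi_1$, and denote the
set of such functions in $\mathfrak L$ by $\mathfrak L_r$. Put
$c_n=\int_{-1}^1(1-x^2)^{\frac{n-2}2}dx$. For even $n$, the axially symmetric
form of \eqref{mfe} is
\begin{equation}\label{ode}
 \alpha(-1)^{\frac n2}\big[(1-x^2)^{\frac n2}u'\big]^{(n-1)}+(n-1)!
 -\frac{(n-1)!\,c_n\,e^{nu}}{\int_{-1}^1(1-x^2)^{\frac{n-2}2}e^{nu}dx}=0,
\end{equation}
with functional $I_\alpha=c_nJ_\alpha$. As in \cite{GHX}, solutions of
\eqref{ode} are understood as axially symmetric solutions on $\s^n$. We shall
prove the following.

\begin{theorem}\label{main}
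Let $n\ge3$ and $\frac{n}{2(n-1)}\le\alpha<1$. Then every axially symmetric
solution of \eqref{mfe} is constant, and $\inf_{\mathfrak L_r}J_\alpha=0$.
\end{theorem}

The threshold is $\frac35$ for $n=6$ and $\frac47$ for $n=8$. Since
\[
 \alpha^{(6)}:=\frac{115+\sqrt{2851}}{273}>\frac{168}{273}>\frac35,\qquad
 \alpha^{(8)}:=\frac{19}{23}>\frac47,
\]
Theorem \ref{main} contains the main theorem of Gui, Hu and Xie.

\begin{corollary}[{\cite[Theorem 1.2]{GHX}}]\label{cor}
For $n\in\{6,8\}$ and $\alpha^{(n)}\le\alpha<1$, the solutions of \eqref{ode}
are constant, and $\inf_{\mathfrak L_r}I_\alpha=0$.
\end{corollary}

The proof in \cite{GHX} expands $(1-x^2)u'$ in Gegenbauer polynomials and
estimates a cubic integral, separately in each dimension. Refinements of that
method reach the optimal value $\alpha=\frac12$ for $n=4$ \cite{LWY}, for $n=6$
\cite{GLWY6}, and for all even $n\ge4$ and $n=3,5,7$ \cite{GLWYc}. Gui, Li, Wei
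and Ye proved the sharp inequality for all $n\ge3$, with axial symmetry in
\cite{GLWYa} and without it in \cite{GLWYb}. Most recently, Gui, Hu, Li, Wei,
Xie and Ye \cite{GHLWXY} showed that all solutions of \eqref{mfe} are constant
when $n\ge3$, $\alpha\ge\frac12$ and $\alpha\ne1$. Theirs is the shortest
earlier proof of the uniqueness in Corollary \ref{cor} that we know. It bounds
the second moments of the density $e^{nu}/\int e^{nu}dw$, and then all higher
moments by a recursion. From these it derives an upper bound for the maximum of
the density, which contradicts a lower bound coming from the spectral gap.

Thus our statements are known, and \cite{GHLWXY} proves more, since it assumes
no symmetry. What we offer is a simpler proof, which needs no a priori estimate
of the solution. We differentiate \eqref{mfe} along a rotation that moves the
axis. This gives a linear integral equation for $u'$ with a bounded positive
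kernel. The bound shows that each of the sets $\{u'>0\}$ and $\{u'<0\}$ carries
more than the fraction $\frac{n-1}{n}\alpha$ of the total mass, and the two
fractions add up to at most $1$.

Counting the mass of the nodal domains of a rotational derivative is an idea
used on $\s^2$ by Lin \cite{Lin} and Ghoussoub and Lin \cite{GL}, where the
mass bound comes from Bol's inequality. Positivity in the first angular mode is
familiar from nondegeneracy proofs such as \cite{FLS}. Up to normalization, our
kernel is the Gegenbauer series bounded in \cite[Lemma 2.2]{GLWYa}, where it
serves to estimate Gegenbauer coefficients. The step that appears to be new is
to let this bound take the place of Bol's inequality.

With the second moment added, the same kernel gives two more known results.

\begin{theorem}\label{more}
\begin{enumerate}
\item[(i)] The conclusions of Theorem \ref{main} hold for $n\ge4$ and
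$\frac12\le\alpha<1$.
\item[(ii)] {\rm(\cite[Theorem 1.1]{GHX})} For $n\ge2$ and
$\alpha=\frac1{n+1}$, every axially symmetric solution of \eqref{mfe} is
constant.
\end{enumerate}
\end{theorem}

Section 2 contains two elementary lemmas, and Section 3 proves Theorem
\ref{main}. Section 4 proves Theorem \ref{more} and is not needed for
Theorem \ref{main} or Corollary \ref{cor}.

\section{Preliminaries}

Integrals are over $\s^n$ unless indicated otherwise. For $\xi,\eta\in\s^n$ we
write $x=\xi_1$ and $y=\eta_1$. Given $u$, we set
\[
 f=\frac{e^{nu}}{\int e^{nu}dw},\qquad d\mu=f\,dw,
\]
so that $\mu$ is a probability measure. If $u\in H^{\frac n2}(\s^n)$, then
$f\in L^p$ for all $p<\infty$, by Beckner's inequality applied to $pu$. Weak
solutions of \eqref{mfe}, and of \eqref{lagrange} below, are therefore smooth
by elliptic regularity.

We recall the classical Green operator of $P_n$,
\[
 \G g(\xi)=-\int\ln(1-\xi\cdot\eta)\,g(\eta)\,dw(\eta).
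\]
It maps constants to constants. By the Funk--Hecke and Rodrigues formulas and
$k$ integrations by parts, its eigenvalue on harmonics of degree $k\ge1$ is
\begin{equation}\label{eigen}
 \frac{(k-1)!\,\Gamma(\frac n2)}{2^kc_n\Gamma(k+\frac n2)}
 \int_{-1}^1(1-t)^{\frac n2-1}(1+t)^{k+\frac n2-1}dt=\frac{(n-1)!}{\lambda_k}.
\end{equation}
Hence, for smooth functions,
\begin{equation}\label{green}
 P_nv=(n-1)!\,g\quad\Longrightarrow\quad v-\G g\ \text{ is constant}.
\end{equation}

The first lemma is the well-known Kazdan--Warner condition; see \cite{CY,WX}
and \cite[Proposition 1.5]{GHX}. We prove it by the symmetrization used in
\cite{GLWYb,GHLWXY}. The constant $a$ will later be a Lagrange multiplier.

\begin{lemma}\label{kw}
Let $0<\alpha<1$ and $a\in\R$, and let $u$ be an axially symmetric solution of
\begin{equation}\label{lagrange}
 \alpha P_nu=(n-1)!\,\big((1+ax)f-1\big).
\end{equation}
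Then $a=0$ and $\int x\,d\mu=\int(1-x^2)u'\,d\mu=0$.
\end{lemma}

\begin{proof}
Let $d\nu=(1+ax)\,d\mu$. Integrating \eqref{lagrange} gives $\nu(\s^n)=1$, that
is, $a\int x\,d\mu=0$. By \eqref{green}, $\alpha u-\G((1+ax)f)$ is constant. We
differentiate along $\nabla x=e_1-x\xi$, which is allowed because the gradient
of the kernel is $O(|\xi-\eta|^{-1})$ and $n\ge2$:
\begin{equation}\label{grad}
 \alpha\,\nabla x\cdot\nabla u
 =\int\frac{y-x\,\xi\cdot\eta}{1-\xi\cdot\eta}\,d\nu(\eta)
 =x-\int\frac{x-y}{1-\xi\cdot\eta}\,d\nu(\eta).
\end{equation}
The last integrand is antisymmetric in $(\xi,\eta)$, so
$\alpha\int\nabla x\cdot\nabla u\,d\nu=\int x\,d\nu$. On the other hand,
$nf\nabla u=\nabla f$, $\Delta x=-nx$ and $|\nabla x|^2=1-x^2$. An integration
by parts therefore gives
\[
 \int\nabla x\cdot\nabla u\,d\nu=\int x\,d\nu-\frac an\int(1-x^2)\,d\mu .
\]
Comparing the two expressions, we get
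\[
 (1-\alpha)\int x\,d\mu
 +a\int\Big[(1-\alpha)x^2+\frac\alpha n(1-x^2)\Big]d\mu=0.
\]
Multiplying by $a$ removes the first term and shows that $a=0$. Then
$\int x\,d\mu=0$, and so $\int\nabla x\cdot\nabla u\,d\mu=0$. Finally,
$\nabla x\cdot\nabla u=(1-x^2)u'$.
\end{proof}

Next we compute $\G$ on the first angular mode. Away from the poles write
$\xi=(x,\sqrt{1-x^2}\,\omega)$ and $\eta=(y,\sqrt{1-y^2}\,\omega')$ with
$\omega,\omega'\in\s^{n-1}$. If $\theta$ is the angle between $\omega$ and
$\omega'$, then
\[
 1-\xi\cdot\eta=A-B\cos\theta,\qquad A=1-xy,\quad B=\sqrt{(1-x^2)(1-y^2)}.
\]
Since $A^2-B^2=(x-y)^2$, we have $A\ge B>0$. Let $\langle\cdot\rangle$ denote
the average over $\omega'$, that is, over $\theta\in(0,\pi)$ with weight
$\sin^{n-2}\theta$. Define
\begin{equation}\label{K}
 K(x,y)=\frac n{n-1}\left\langle\frac{B\sin^2\theta}{A-B\cos\theta}\right\rangle,
 \qquad x,y\in(-1,1).
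\end{equation}

\begin{lemma}\label{kernel}
For every bounded measurable function $\psi$ on $(-1,1)$,
\begin{equation}\label{mode}
 n\,\G(\psi\,\omega_1)(\xi)=\omega_1\int K(x,y)\psi(y)\,dw(\eta).
\end{equation}
Moreover, $0<K(x,y)\le\frac n{n-1}$, with equality when $x=y$.
\end{lemma}

\begin{proof}
By symmetry about $\omega$, the average of $-\ln(A-B\cos\theta)\,\omega'$ is
$\omega$ times
\[
 -\big\langle\cos\theta\,\ln(A-B\cos\theta)\big\rangle
 =\frac1{n-1}\left\langle\frac{B\sin^2\theta}{A-B\cos\theta}\right\rangle .
\]
Here we integrated by parts, using
$(\sin^{n-1}\theta)'=(n-1)\cos\theta\sin^{n-2}\theta$. This proves
\eqref{mode}. Since $A\ge B$,
\[
 0<\frac{B\sin^2\theta}{A-B\cos\theta}\le\frac{\sin^2\theta}{1-\cos\theta}
 =1+\cos\theta,
\]
with equality when $x=y$. The right side has average $1$.
\end{proof}

\section{The case: $\alpha\ge\frac n{2(n-1)}$}

\begin{proof}[Proof of Theorem \ref{main}]
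\emph{Uniqueness.} Let $u$ be a nonconstant axially symmetric solution of
\eqref{mfe} with $0<\alpha<1$. Put $\varphi=\sqrt{1-x^2}\,u'$, which is bounded
because $|\varphi|=|\nabla u|$. The rotation field
$R=\xi_2\partial_{\xi_1}-\xi_1\partial_{\xi_2}$ commutes with $P_n$, so
$v=Ru=\varphi\,\omega_1$ satisfies
\[
 \alpha P_nv=n!\,fv.
\]
By \eqref{green}, $\alpha v-n\G(fv)$ is constant. It is odd in $\xi_2$, so it
vanishes. Now \eqref{mode} gives
\begin{equation}\label{key}
 \alpha\varphi(x)=\int K(x,y)\varphi(y)\,d\mu(\eta).
\end{equation}

Since $\varphi\not\equiv0$ and $\int\sqrt{1-x^2}\,\varphi\,d\mu=0$ by Lemma
\ref{kw}, both sets $\Omega_\pm=\{\xi:\pm\varphi(x)>0\}$ have positive measure.
In \eqref{key} the contribution of $\Omega_-$ is strictly negative, and
$K\le\frac n{n-1}$. Hence
\[
 \alpha\varphi(x)<\frac n{n-1}\int_{\Omega_+}\varphi\,d\mu
 \qquad\text{for all }x\in(-1,1).
\]
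Integrating over $\Omega_+$ with respect to $\mu$, we find
$\alpha<\frac n{n-1}\mu(\Omega_+)$. The same argument applied to $-\varphi$
gives $\alpha<\frac n{n-1}\mu(\Omega_-)$. Adding these,
\[
 2\alpha<\frac n{n-1}.
\]
So there is no nonconstant axially symmetric solution in the stated range.

\emph{The inequality.} This is the usual direct method. Fix
$\alpha'\in(\frac12,\alpha)$, and let $u_j\in\mathfrak L_r$ be a minimizing
sequence for $J_\alpha$ with $\int u_j\,dw=0$. Since
\[
 J_\alpha(u_j)=J_{\alpha'}(u_j)+\frac{\alpha-\alpha'}2\int u_jP_nu_j\,dw,
\]
\eqref{aubin} shows that $u_j$ is bounded in $H^{\frac n2}$. A subsequence
converges to some $u$, weakly and almost everywhere. Beckner's inequality for
$2u_j$ bounds $e^{nu_j}$ in $L^2$, so $e^{nu_j}\to e^{nu}$ in $L^1$. Thus $u$
lies in $\mathfrak L_r$ and is a minimizer.

Among axially symmetric functions the only constraint is $\int xe^{nu}dw=0$,
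and its derivative in the direction $x$ is positive. Hence \eqref{lagrange}
holds for some $a\in\R$ against axially symmetric test functions. It then holds
against all test functions, by averaging over rotations about the axis. Lemma
\ref{kw} gives $a=0$. So $u$ solves \eqref{mfe} and is constant, and
$J_\alpha(u)=0$.
\end{proof}

\section{The cases: $\alpha\ge\frac12$ and $\alpha=\frac1{n+1}$}

Let $u$ be an axially symmetric solution of \eqref{mfe} with $0<\alpha<1$, and
set
\[
 h(x)=\sqrt{1-x^2},\qquad m=\int x^2d\mu,\qquad
 D=\iint\frac{(x-y)^2}{1-\xi\cdot\eta}\,d\mu\,d\mu.
\]
We multiply \eqref{grad} by $x$ and integrate with respect to $\mu=\nu$.
Integrating by parts on the left and symmetrizing on the right, we obtain
\begin{equation}\label{second}
 \alpha\big((n+1)m-1\big)=n\Big(m-\frac D2\Big).
\end{equation}
Also, if $\psi$ is bounded and $V=\psi\,\omega_1$, then $V$ has mean zero, and
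\eqref{mode} gives
\begin{equation}\label{form}
 \iint K(x,y)\psi(x)\psi(y)\,dw\,dw=n^2\int V\,\G V\,dw.
\end{equation}
By \eqref{eigen}, this is positive unless $V=0$.

\begin{proof}[Proof of Theorem \ref{more} {\rm(i)}]
We first show that $m<\frac1{n-1}$. This bound and its proof are taken from
\cite{GLWYb}. Since $\int x\,d\mu=0$ and $\mu$ is axially symmetric,
\[
 \iint(x-y)^2d\mu\,d\mu=2m,\qquad
 \iint(x-y)^2(1-\xi\cdot\eta)\,d\mu\,d\mu=2m(1+m).
\]
The Cauchy--Schwarz inequality gives $D>\frac{2m}{1+m}$; it is strict because
$\xi\cdot\eta$ is not constant. If $m\ge\frac1{n-1}$, then \eqref{second} and
$\alpha\ge\frac12$ yield $((n+1)m-1)(1+m)<2nm^2$. This reads
$(1-m)((n-1)m-1)<0$, a contradiction.

Keeping only the component of $V$ along $\xi_2$ in \eqref{form}, we see that
the right side is at least
\[
 n(n+1)\Big(\int V\xi_2\,dw\Big)^2=\frac{n+1}{n}\Big(\int\psi h\,dw\Big)^2.
\]
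So the continuous symmetric kernel
$\widetilde K(x,y)=K(x,y)-\frac{n+1}nh(x)h(y)$ is positive semidefinite. In
particular $\widetilde K(x,y)^2\le d(x)d(y)$, where by Lemma \ref{kernel}
\[
 d(x):=\widetilde K(x,x)=\frac1{n(n-1)}+\frac{n+1}{n}x^2.
\]
As $\int h\varphi\,d\mu=0$, we may replace $K$ by $\widetilde K$ in
\eqref{key}. Therefore
$\alpha|\varphi|\le\sqrt d\int\sqrt d\,|\varphi|\,d\mu$. If $u$ is not
constant, we multiply by $\sqrt d$ and integrate to get
\[
 \alpha\le\int d(x)\,d\mu=\frac1{n(n-1)}+\frac{n+1}nm
 <\frac{n+2}{n(n-1)}\le\frac12\qquad(n\ge4).
\]
This contradiction proves uniqueness. The inequality follows as in Section 3
for $\alpha>\frac12$, and for $\alpha=\frac12$ by passing to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{more} {\rm(ii)}]
From $(x-y)^2=(A-B\cos\theta)(A+B\cos\theta)-B^2\sin^2\theta$ and \eqref{K},
\[
 D=1-\frac{n-1}{n}\iint K(x,y)h(x)h(y)\,d\mu\,d\mu .
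\]
Since $n\G\xi_2=\xi_2$, formula \eqref{mode} gives
$\int K(x,y)h(y)\,dw(\eta)=h(x)$. Let $\delta=m-\frac1{n+1}$, and let $E$ be
the value of \eqref{form} at $\psi=h(f-1)$. Writing $f=1+(f-1)$, we see that
the last double integral equals $\frac n{n+1}-2\delta+E$. Then \eqref{second}
becomes
\[
 \big((n+1)\alpha-1\big)\delta=\frac{n-1}2E.
\]
For $\alpha=\frac1{n+1}$ this gives $E=0$, so $f\equiv1$ and $u$ is constant.
\end{proof}

\end{document}
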